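\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\CE}{\mathcal E}
\newcommand{\Index}{\operatorname{Index}}

\begin{document}

\title[Contact instantons of arbitrary charge]{Contact instantons of arbitrary charge: sharp $\epsilon$-regularity, exponential convergence and Fredholm index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the contact instanton equation $\bar\partial^\pi w=0$, $d(w^*\lambda\circ j)=0$, Oh proved an $\epsilon$-regularity theorem under a fixed bound on a Hofer-type energy, and studied the Fredholm theory when the charges at the punctures vanish.

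We replace the $\epsilon$-regularity theorem by a mean value inequality. It holds up to the optimal $\pi$-energy threshold and bounds the gradient linearly in the $L^1$-norm of $w^*\lambda$, hence linearly in the Hofer-type energy. Using it, we prove exponential convergence to a spiraling instanton at punctures of nonzero Morse--Bott action and arbitrary charge, under an optimal growth condition. We then prove that the linearized operator is Fredholm for arbitrary charges and compute its index, which does not depend on them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

Let $M$ be a closed manifold of dimension $2n+1$ with a contact form $\lambda$. We write $\xi=\ker\lambda$, $X$ for the Reeb vector field, $\phi^b$ for its flow, and $\pi:TM\to\xi$ for the projection along $X$. Fix a $d\lambda$-compatible complex structure $J$ on $\xi$. Norms on the contact triad $(M,\lambda,J)$ refer to the metric $d\lambda(\pi\,\cdot,J\pi\,\cdot)+\lambda\otimes\lambda$.

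\begin{defn}
For a smooth map $w$ from a Riemann surface to $M$, put $d^\pi w=\pi\,dw$ and $\bar\partial^\pi w=\frac12(d^\pi w+J\,d^\pi w\circ j)$. The map is a \emph{contact instanton} if
$$
\Upsilon(w):=\big(\bar\partial^\pi w,\ d(w^*\lambda\circ j)\big)=0 .
$$
\end{defn}

In a holomorphic coordinate $x+\ii y$, a contact instanton satisfies
$$
\sigma:=d\lambda(w_x,w_y)=|\pi w_x|^2=|\pi w_y|^2=\tfrac12|d^\pi w|^2 .
$$
Its \emph{$\pi$-energy} is $E^\pi(w)=\int\sigma\,dx\,dy$. On a simply connected domain there is a \emph{potential} $f$ with $df=w^*\lambda\circ j$, and the \emph{$\lambda$-energy} is
\begin{equation}\label{eq:Elambda}
E^\lambda(w)=\sup\Big\{\int\varphi(f)|\nabla f|^2\ \Big|\ \varphi\in C_c(\R),\ \varphi\ge0,\ \int_\R\varphi=1\Big\}.
\end{equation}
Both energies are conformally invariant.

The equation goes back to Hofer \cite{H2}. Its analysis was developed by Oh and Wang \cite{OW1,OW2} and by Oh \cite{Oh}. Our starting point is the following theorem. We write $B_r(z)$ for an open disc, $B_r=B_r(0)$ and $B=B_1$. Let $T_\lambda>0$ be the least period of a closed Reeb orbit, with $T_\lambda=\infty$ if there is none.

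\begin{thm}[{Oh \cite[Theorems 1.6, 7.4]{Oh}}]\label{thm:Oh}
Let $w:B\to M$ be a contact instanton with $E^\pi(w)<T_\lambda-\epsilon$ and $E^\lambda(w)\le K_0$. For $B'\Subset B$, the $C^0$- and $W^{1,p}$-norms of $dw$ on $B'$ are bounded by a constant $K_1(p,B',\epsilon,K_0)$.
\end{thm}

The proof is by compactness with $K_0$ fixed, so it says nothing about the dependence on $K_0$. We determine this dependence. We then use the resulting estimate to treat punctures of nonzero charge, whose Fredholm theory is left open in \cite{Oh}.

\subsection{Bubbling threshold and the mean value inequality}

Define
$$
\hbar=\inf\{E^\pi(v)\mid v:\C\to M\text{ a nonconstant contact instanton},\ E^\pi(v)+E^\lambda(v)<\infty\}.
$$
Hofer's theorem (\cite[Lemma 28, Theorem 31]{H1}; see also \cite[Section 6]{Oh}) states that for each such $v$, the number $E^\pi(v)$ is the period of a contractible closed Reeb orbit. Hence $\hbar\ge T_\lambda>0$, and $\hbar=\infty$ if there is no contractible closed orbit.

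We measure the Reeb component of $w:B\to M$ by the mean oscillation of the potential,
$$
N(w)=\inf_{c\in\R}\int_B|f-c| .
$$

\begin{thm}\label{thm:A}
Let $0<E<\hbar$. There are constants $C_k=C_k(M,\lambda,J,E)$, $k\ge0$, with the following property. Let $w:B\to M$ be a contact instanton with $E^\pi(w)\le E$, and put $\Lambda=1+N(w)$. Then on $B_{1/2}$
\begin{enumerate}
\item $|\nabla^k dw|\le C_k\Lambda^{k+1}$;
\item $|\nabla^k d^\pi w|\le C_k\Lambda^{k+1}E^\pi(w)^{1/2}$;
\item $|w^*\lambda-\mathfrak h|\le C_0\Lambda E^\pi(w)$ for some harmonic one-form $\mathfrak h$ on $B$.
\end{enumerate}
Moreover $N(w)\le C\|w^*\lambda\|_{L^1(B)}\le C'E^\lambda(w)$ with absolute constants $C,C'$.
\end{thm}

Cover $B'$ by small discs and rescale. This gives Theorem \ref{thm:Oh} with $\hbar$ in place of $T_\lambda$ and with
$$
\|dw\|_{C^0(B')}\le C(1+K_0),\qquad \|dw\|_{W^{1,p}(B')}\le C(1+K_0)^2,
$$
where $C$ is independent of $K_0$. Rescaling also gives the mean value inequality
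\begin{equation}\label{eq:mvi}
|dw(z)|\le C\Big(\frac1r+\frac1{r^2}\int_{B_r(z)}|w^*\lambda|\Big)
\qquad\text{if } E^\pi(w|_{B_r(z)})\le E ,
\end{equation}
in which no Hofer-type energy appears. Both the threshold and the linear growth are optimal (Remark \ref{rem:sharp}).

\subsection{Asymptotic behavior at charged punctures}

Let $S^1=\R/\mathbb Z$. Near every puncture we use the coordinate $e^{-2\pi(\tau+\ii t)}$, with $(\tau,t)\in[0,\infty)\times S^1$. If $E^\pi(w)<\infty$, the \emph{charge} and the \emph{action} of the puncture are
$$
Q=\int_{S^1}\lambda(w_\tau)\,dt,\qquad T=\lim_{\tau\to\infty}\int_{S^1}\lambda(w_t)\,dt .
$$
By Stokes' theorem the first integral is independent of $\tau$ and the limit exists.

\begin{defn}
A number $T\in\R$ is \emph{clean} if $F_T=\operatorname{Fix}\phi^T$ is a finite disjoint union of closed submanifolds and $T_xF_T=\ker(d\phi^T(x)-\mathrm{id})$ for all $x\in F_T$.
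\end{defn}

The number $0$ is clean for every contact form. All numbers are clean if $\lambda$ is nondegenerate or Morse--Bott.

\begin{thm}\label{thm:B}
Let $w:[0,\infty)\times S^1\to M$ be a contact instanton with $E^\pi(w)<\infty$ and
\begin{equation}\label{eq:growth}
\liminf_{\tau\to\infty}\ e^{-2\pi\tau}\int_{S^1}|w^*\lambda|(\tau,t)\,dt=0 .
\end{equation}
Then $dw$ is bounded. If $T$ is clean, there is $\delta_T>0$, depending only on $(M,\lambda,J)$ and $T$, such that for every $k\ge0$
\begin{equation}\label{eq:decay}
|\nabla^kd^\pi w|+|\nabla^k(w^*\lambda-Q\,d\tau-T\,dt)|=O(e^{-\delta_T\tau}).
\end{equation}
In that case the following also hold.
\begin{enumerate}
\item If $T\ne0$, there is a $|T|$-periodic Reeb orbit $\gamma$ such that $w(\tau,t)$ approaches $\gamma(Q\tau+Tt)$ at the rate $O(e^{-\delta_T\tau})$, together with all derivatives.
\item If $T=Q=0$, then $w$ extends smoothly over the puncture.
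\item Suppose $T=0$, $\|d\phi^b\|\le Ce^{\chi|b|}$ for all $b$, and $\chi|Q|<\delta_0$, where $\delta_0$ is the rate for $T=0$. Then $d(w(\tau,t),\gamma(Q\tau))=O(e^{-\delta_0\tau})$ for some Reeb trajectory $\gamma$, not necessarily closed.
\end{enumerate}
\end{thm}

The finite energy condition of \cite{Oh} implies \eqref{eq:growth}, and the exponent $2\pi$ is optimal (Remark \ref{rem:growth}).

\subsection{Fredholm theory and the index formula}

Let $\dot\Sigma$ be a closed connected Riemann surface of genus $g$ with $s\ge1$ points removed. Let $w:\dot\Sigma\to M$ be a contact instanton with $E^\pi(w)<\infty$ that satisfies \eqref{eq:growth} at each puncture. Assume that the actions $T_i$ are nonzero and clean, and let $\gamma_i$ be the limit orbits. \emph{No condition is imposed on the charges $Q_i$.}

Fix $k\ge2$ and $1<p<\infty$. Let $W^{k,p}_\delta$ consist of the sections $Y$ with $e^{\delta\tau}Y\in W^{k,p}$, for a metric that is cylindrical on the ends. Let $\beta_i$ be a cutoff function supported in the $i$-th end and equal to $1$ near the puncture. Set
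\begin{align*}
\mathcal X_\delta&=W^{k,p}_\delta(w^*TM)\oplus\operatorname{span}\{\beta_iX\},\qquad
\widehat{\mathcal X}_\delta=\mathcal X_\delta\oplus\operatorname{span}\{\tau\beta_iX\},\\
\mathcal Y_\delta&=W^{k-1,p}_\delta(\Lambda^{0,1}\otimes w^*\xi)\oplus W^{k-2,p}_\delta(\Lambda^2).
\end{align*}
Variations in $\mathcal X_\delta$ preserve the limit orbits and the charges. Those in $\widehat{\mathcal X}_\delta$ may change the charges.

Choose unitary trivializations $\Phi$ of $\xi$ along the loops $\theta\mapsto\gamma_i(|T_i|\theta)$, and let $c_1^\Phi$ be the relative first Chern number. The linearized Reeb flow along the $i$-th loop takes the form $\dot\Psi=J_0S_i(\theta)\Psi$ with $S_i$ symmetric. Let $\mu_{\pm\delta}(\gamma_i)$ be the Conley--Zehnder index of the solution of $\dot\Psi=J_0(S_i\mp\delta)\Psi$, $\Psi(0)=\mathrm{id}$. For a nondegenerate orbit and small $\delta$, both numbers equal $\mu_{CZ}(\gamma_i)$.

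\begin{thm}\label{thm:C}
There is $\delta_*>0$, depending only on the triad and the pairs $(\gamma_i,T_i)$, such that for $0<\delta<\delta_*$ the linearization $D\Upsilon(w):\mathcal X_\delta\to\mathcal Y_\delta$ is Fredholm, with
$$
\Index D\Upsilon(w)=n(2-2g-s)+2c_1^\Phi(w^*\xi)+\sum_{T_i>0}\mu_\delta(\gamma_i)-\sum_{T_i<0}\mu_{-\delta}(\gamma_i).
$$
On $\widehat{\mathcal X}_\delta$ it is Fredholm, and the index is larger by $s$.
\end{thm}

Even for zero charge this differs from \cite[Theorem 1.11]{Oh}, where the multiplicities of the orbits appear as additional terms. Remark \ref{rem:cylinder} shows that those terms cannot be present.

We do not treat the Fredholm theory at punctures with $T=0\ne Q$. When such a charge is large we prove only \eqref{eq:decay}, and not convergence to a single trajectory.

\subsection{Comparison with earlier work}

Oh and Savelyev \cite{OS} give a version of Theorem \ref{thm:Oh}, again with $K_0$ fixed, for curves in $M\times S^1$. Fish and Hofer \cite{FH} study curves of infinite Hofer energy through area and curvature estimates for the image, whereas Theorem \ref{thm:A} concerns the parametrized map.

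Our proof uses the rescaling argument of Sacks--Uhlenbeck in the form of \cite{H1,Oh}. For fixed $K_0$, that argument already gives the threshold $\hbar$. The new point is that the threshold persists as $K_0\to\infty$. A Morrey estimate for $w^*\lambda$ forces the bubble to have finite $\lambda$-energy, although the rescaled maps have no common bound on it.

Subsequential convergence to $\gamma(Q\tau+Tt)$, for bounded gradient, is due to Oh and Wang \cite{OW1}. The exponential convergence theorems of \cite{HWZ,Bo,OW2,KO} all concern $Q=0$. Deriving decay from a gradient or isoperimetric inequality for the action is a known method; see \cite[Chapter 4]{MS}, Li--Ruan \cite{LR}, and, for Morse--Bott symplectizations, Gaddam--Venugopalan \cite{GV}. We prove a version that is independent of the parametrization of the loop and therefore of the charge.

The device of pushing a map along the Reeb flow appears in work of von Bergmann and of Doicu and Fuchs on $\mathcal H$-holomorphic curves; see \cite{DF1,DF2}. There the punctures are uncharged, and the twisting along necks is assumed bounded.

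The Fredholm theory in \cite{OS} concerns a different, first order operator and requires $w^*\lambda\circ j$ to have integral periods. Our reduction of $D\Upsilon(w)$ to its diagonal part follows \cite{Oh}. What is new is the treatment of the non-self-adjoint asymptotic operator produced by a nonzero charge (Lemma \ref{lem:roots}).

\section{Local estimates and the $\lambda$-energy}

With $\Delta=\partial_x^2+\partial_y^2$, the potential satisfies
\begin{equation}\label{eq:f}
f_x=\lambda(w_y),\qquad f_y=-\lambda(w_x),\qquad |\nabla f|=|w^*\lambda|,\qquad\Delta f=\sigma .
\end{equation}
The map $(f,w)$ is pseudoholomorphic in $\R\times M$ for the $\R$-invariant structure that extends $J$ and sends the unit vector of $\R$ to $X$.

Fix a Hermitian connection $\nabla$ on $\xi$. Regard $\pi$ as a $\xi$-valued one-form on $M$, and put $\Theta=d^\nabla\pi$. Every smooth map $u(a,b)$ into $M$ then satisfies
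\begin{equation}\label{eq:Theta}
\nabla_a(\pi u_b)-\nabla_b(\pi u_a)=\Theta(u_a,u_b).
\end{equation}

The next lemma is standard; compare \cite{OW1}.

\begin{lem}\label{lem:local}
There are constants $c_k$ such that every contact instanton $v:B\to M$ with $|dv|\le2$ satisfies
$$
|\nabla^kdv|\le c_k,\qquad|\nabla^kd^\pi v|\le c_kE^\pi(v)^{1/2}\qquad\text{on }B_{1/2}.
$$
\end{lem}

\begin{proof}
The pseudoholomorphic map $(f-f(0),v)$ has bounded gradient and takes values in a fixed compact set. Elliptic bootstrapping \cite[Appendix B.4]{MS} bounds all its derivatives on $B_{3/4}$.

Put $\zeta=\pi v_x$, so that $\pi v_y=J\zeta$. Since $\Theta(X,X)=0$, equation \eqref{eq:Theta} gives
$$
J(\nabla_x\zeta+J\nabla_y\zeta)=\Theta(\zeta,J\zeta)+\lambda(v_y)\Theta(\zeta,X)+\lambda(v_x)\Theta(X,J\zeta).
$$
Regard $Y\mapsto\Theta(Y,J\zeta)$ as a coefficient. Then this is a homogeneous linear Cauchy--Riemann equation for $\zeta$, whose coefficients are bounded in every $C^k(B_{3/4})$. The interior estimate bounds $\|\zeta\|_{C^k(B_{1/2})}$ by a multiple of $\|\zeta\|_{L^2(B)}=E^\pi(v)^{1/2}$.
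\end{proof}

The following comparison does not use the equation. Its proof adapts the weighted estimate of Boccardo and Gallou\"et \cite{BG}.

\begin{lem}\label{lem:L1}
Let $f\in C^\infty(B)$, and let $K$ be the supremum in \eqref{eq:Elambda}. Then $\int_B|\nabla f|\le CK$ for an absolute constant $C$.
\end{lem}

\begin{proof}
We may assume $0<K<\infty$. Replacing $f$ by $(f-c)/K$, we may further assume that $K=1$ and that $f$ has median $0$. By monotone convergence, $\int_B\varphi(f)|\nabla f|^2\le\int_\R\varphi$ for every continuous $\varphi\ge0$.

Put $G=3\operatorname{sgn}(f)\big((1+|f|)^{1/3}-1\big)$. This is a $C^1$ function with median $0$, and
$$
\int_B|\nabla G|^2=\int_B(1+|f|)^{-4/3}|\nabla f|^2\le\int_\R(1+|b|)^{-4/3}db=6 .
$$
The Sobolev--Poincar\'e inequality gives $\|G\|_{L^4}\le C$, and hence $\int_B(1+|f|)^{4/3}\le C$. By Cauchy--Schwarz,
$$
\int_B|\nabla f|\le\Big(\int_B(1+|f|)^{-4/3}|\nabla f|^2\Big)^{1/2}\Big(\int_B(1+|f|)^{4/3}\Big)^{1/2}\le C .
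\qedhere
$$
\end{proof}

Together with the $L^1$ Poincar\'e inequality, this proves the last assertion of Theorem \ref{thm:A}.

\section{Bubbling-off analysis without a $\lambda$-energy bound}

Let $w:B\to M$ be a contact instanton with $E^\pi(w)$ and $N(w)$ finite. Decompose its potential as
\begin{equation}\label{eq:riesz}
f=P+h,\qquad P(z)=\frac1{2\pi}\int_B\log|z-z'|\,\sigma(z')\,dA(z').
\end{equation}
By \eqref{eq:f}, the function $h$ is harmonic.

\begin{lem}\label{lem:morrey}
There is an absolute constant $C$ such that for every disc $B_r(z_0)\subset B_{7/8}$
$$
\int_{B_r(z_0)}|w^*\lambda|\le rE^\pi(w)+Cr^2\big(N(w)+E^\pi(w)\big).
$$
\end{lem}

\begin{proof}
For every $z'$ we have $\int_{B_r(z_0)}|z-z'|^{-1}dA(z)\le2\pi r$. So Fubini's theorem gives $\int_{B_r(z_0)}|\nabla P|\le rE^\pi(w)$. Similarly $\|P\|_{L^1(B)}\le CE^\pi(w)$, and thus $\inf_c\|h-c\|_{L^1(B)}\le N(w)+CE^\pi(w)$. The interior gradient estimate for harmonic functions now gives $|\nabla h|\le C(N(w)+E^\pi(w))$ on $B_{7/8}$.
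\end{proof}

\begin{lem}\label{lem:plane}
Let $v:\C\to M$ be a contact instanton with $\int_{B_r}|v^*\lambda|\le Er$ for all $r>0$. Then $E^\lambda(v)\le E$.
\end{lem}

\begin{proof}
The hypothesis implies $\liminf_{r\to\infty}\int_{\partial B_r}|\nabla f|\le E$. Given $\varphi$ as in \eqref{eq:Elambda}, put $\psi(b)=\int_{-\infty}^b\varphi\in[0,1]$. With $\mathbf n$ the outer normal,
$$
\int_{B_r}\varphi(f)|\nabla f|^2=\int_{\partial B_r}\psi(f)\,\partial_{\mathbf n}f-\int_{B_r}\psi(f)\,\sigma\le\int_{\partial B_r}|\nabla f| .
$$
Let $r\to\infty$ along a sequence realizing the lower limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume $N(w)<\infty$. We first show that
\begin{equation}\label{eq:weighted}
m(w):=\max_{|z|\le7/8}\big(\tfrac78-|z|\big)|dw(z)|\le C\big(1+N(w)\big).
\end{equation}
Suppose not. Then there are contact instantons $w_\nu$ with $E^\pi(w_\nu)\le E$ and
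$$
m(w_\nu)/(1+N(w_\nu))\to\infty .
$$
Let $z_\nu$ be a point where the maximum is attained, and set
$$
R_\nu=|dw_\nu(z_\nu)|,\qquad\rho_\nu=\tfrac12\big(\tfrac78-|z_\nu|\big).
$$
Then $|dw_\nu|\le2R_\nu$ on $B_{\rho_\nu}(z_\nu)\subset B_{7/8}$, and $\rho_\nu R_\nu=m(w_\nu)/2\to\infty$. Since $R_\nu\ge m(w_\nu)$, we also have
\begin{equation}\label{eq:ratio}
(1+N(w_\nu))/R_\nu\to0 .
\end{equation}

The maps $v_\nu(z)=w_\nu(z_\nu+z/R_\nu)$ satisfy $|dv_\nu|\le2$ on $B_{\rho_\nu R_\nu}$ and $|dv_\nu(0)|=1$. By Lemma \ref{lem:local}, a subsequence converges in $C^\infty_{\rm loc}$ to a nonconstant contact instanton $v:\C\to M$ with $E^\pi(v)\le E$.

For fixed $r$ and large $\nu$, Lemma \ref{lem:morrey} gives
$$
\int_{B_r}|v_\nu^*\lambda|=R_\nu\int_{B_{r/R_\nu}(z_\nu)}|w_\nu^*\lambda|\le rE+Cr^2\,\frac{N(w_\nu)+E}{R_\nu}.
$$
The last term tends to zero by \eqref{eq:ratio}. So Lemma \ref{lem:plane} applies to $v$, and $E^\lambda(v)<\infty$. The definition of $\hbar$ then gives $\hbar\le E^\pi(v)\le E$, a contradiction. This proves \eqref{eq:weighted}.

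Consequently $|dw|\le C_*\Lambda$ on $B_{3/4}$, for some $C_*\ge4$ depending only on the triad and $E$. Let $z_0\in B_{1/2}$ and $r=(C_*\Lambda)^{-1}$. Lemma \ref{lem:local}, applied to $z\mapsto w(z_0+rz)$, gives (1) and (2) at $z_0$. It also gives $\sigma\le Cr^{-2}E^\pi(w)$ on $B_{r/2}(z_0)$.

Split the integral for $\nabla P(z_0)$ at the radius $r/2$. We obtain
$$
|\nabla P(z_0)|\le\frac r2\sup_{B_{r/2}(z_0)}\sigma+\frac{E^\pi(w)}{\pi r}\le C\Lambda E^\pi(w).
$$
Since $w^*\lambda=-df\circ j$, this is (3) with $\mathfrak h=-dh\circ j$.
\end{proof}

\begin{rem}\label{rem:sharp}
The threshold $\hbar$ cannot be raised. If $E>\hbar$, choose a finite energy plane $v$ with $E^\pi(v)\le E$ and $dv(0)\ne0$. The maps $w_\nu(z)=v(\nu z)$ on $B$ have $E^\pi(w_\nu)\le E$ and $E^\lambda(w_\nu)\le E^\lambda(v)$, but $|dw_\nu(0)|\to\infty$.

The linear growth of the gradient bound cannot be improved, on any triad. For a Reeb trajectory $\gamma$, the map $w=\gamma(Kx)$ has $E^\pi(w)=0$, $E^\lambda(w)=2K$, $N(w)=4K/3$ and $|dw|=K$.
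\end{rem}

\section{An isoperimetric inequality for the contact action}

For a smooth loop $z:S^1\to M$, put
$$
a(z)=\int_{S^1}\lambda(\dot z)\,dt,\qquad\ell(z)=\int_{S^1}|\pi\dot z|\,dt .
$$

\begin{prop}\label{prop:iso}
Let $T$ be clean. There are $\epsilon,C_T>0$ such that every loop with
$$
\int_{S^1}|\lambda(\dot z)|\,dt\le|T|+1,\qquad|a(z)-T|\le\epsilon,\qquad\ell(z)\le\epsilon
$$
satisfies $|a(z)-T|\le C_T\,\ell(z)^2$.
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that if $|a-T|$ and $d(x,\phi^{-a}x)$ are small enough, then $F_T\ne\emptyset$ and
\begin{equation}\label{eq:clean}
d(x,F_T)+|a-T|\le C\,d(x,\phi^{-a}x).
\end{equation}
By compactness of $M$, the smallness assumptions force $F_T$ to be nonempty and $x$ to be close to it. Write $x=\exp_{x_0}v$, where $x_0\in F_T$ is a nearest point and $v\perp T_{x_0}F_T$. Put $b=a-T$. In normal coordinates at $x_0$,
$$
\phi^{-a}x-x=(d\phi^{-T}-\mathrm{id})v-bX+O(|v|^2+b^2).
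$$
Suppose the linear part vanishes at $(v,b)$. Applying $\lambda$, which the flow preserves, gives $b=0$. Then $v\in T_{x_0}F_T$ because $T$ is clean, so $v=0$. The linear part is therefore injective, uniformly in $x_0$ since $F_T$ is compact. This proves \eqref{eq:clean}.

\emph{Step 2.} Write $a=a(z)$, $\ell=\ell(z)$ and $x=z(0)$. Define
$$
y(t)=\phi^{-b(t)}(z(t)),\qquad b(t)=\int_0^t\lambda(\dot z)\,dt',\qquad0\le t\le1 .
$$
Then $\dot y=d\phi^{-b(t)}(\pi\dot z)\in\xi$, and $|b(t)|\le|T|+1$. So $y$ is a path tangent to $\xi$ from $x$ to $\phi^{-a}x$, of length at most $C\ell$. For small $\epsilon$, Step 1 gives $|a-T|\le C\ell$. It also gives a path $c$ of length at most $C\ell$ from a point $x_0\in F_T$ to $x$.

Let $\Gamma$ be the loop that traverses, in this order, the path $c$, the path $y$, the Reeb segment of signed duration $a-T$ from $\phi^{-a}x$ to $\phi^{-T}x$, and the reverse of $\phi^{-T}\circ c$. It is closed because $\phi^{-T}x_0=x_0$. Its length is at most $C\ell$, and
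$$
\int_\Gamma\lambda=\int_c\lambda+0+(a-T)-\int_c\lambda=a-T .
$$
The cone over $\Gamma$ in normal coordinates at $x_0$ has area at most $C\ell^2$. Stokes' theorem gives $|a-T|\le C_T\ell^2$.
\end{proof}

\section{Asymptotic behavior at punctures of arbitrary charge}

In this section we prove Theorem \ref{thm:B}. Constants without subscript may depend on $w$. Put
$$
\alpha=\lambda(w_t)+\ii\,\lambda(w_\tau),\qquad
\CE(\tau)=\int_{[\tau,\infty)\times S^1}\sigma=T-a(w(\tau,\cdot)).
$$
The equations $d(w^*\lambda)=\sigma\,d\tau\wedge dt$ and $d(w^*\lambda\circ j)=0$ combine into
\begin{equation}\label{eq:alpha}
(\partial_\tau+\ii\,\partial_t)\alpha=\sigma .
\end{equation}

\subsection{The gradient bound}

Denote Fourier coefficients in $t$ by a subscript $m\in\mathbb Z$. Then $\alpha_m'-2\pi m\alpha_m=\sigma_m$, and $|\sigma_m|\le\sigma_0$ because $\sigma\ge0$. For $m\ge1$, hypothesis \eqref{eq:growth} shows that $e^{-2\pi m\tau}\alpha_m(\tau)\to0$ along a sequence. Hence
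\begin{equation}\label{eq:modes}
\alpha_m(\tau)=
\begin{cases}
-\int_\tau^\infty e^{2\pi m(\tau-\tau')}\sigma_m(\tau')\,d\tau'&m\ge1,\\[2pt]
T+\ii Q-\CE(\tau)&m=0,\\[2pt]
e^{2\pi m\tau}\alpha_m(0)+\int_0^\tau e^{2\pi m(\tau-\tau')}\sigma_m(\tau')\,d\tau'&m\le-1.
\end{cases}
\end{equation}
Since $\int_0^\infty\sigma_0=E^\pi(w)$, it follows that $|\alpha_m(\tau)|\le C$ for all $m$ and $\tau$.

The closed form $w^*\lambda\circ j+Q\,dt$ has zero period, so it equals $dF$ for a function $F$ on the half-cylinder. We have $F_\tau=\operatorname{Re}\alpha$ and $F_t=Q-\operatorname{Im}\alpha$. Thus $|F_m|\le C/|m|$ for $m\ne0$, and $|F_0'|\le C$. By Parseval's identity,
$$
\|F(\tau,\cdot)-F_0(\tau_0)\|_{L^2(S^1)}\le C\qquad\text{for }|\tau-\tau_0|\le1 .
$$

On a disc of radius $1/3$ centered at $(\tau_0,t_0)$, the function $F-Qt$ is a potential of $w$. After rescaling this disc to $B$, the quantity $N$ is therefore bounded independently of the center. The $\pi$-energy on the disc is at most $\CE(\tau_0-1)$, which tends to zero. Theorem \ref{thm:A} now shows that all derivatives of $w$ are bounded, and that for large $\tau$
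\begin{equation}\label{eq:pi-by-E}
|\nabla^kd^\pi w|(\tau,t)\le C_k\,\CE(\tau-1)^{1/2}.
\end{equation}

\subsection{Exponential decay}

Let $\bar\sigma(\tau)=\max_t\sigma(\tau,t)$. By \eqref{eq:pi-by-E}, $\bar\sigma(\tau)\to0$. Formula \eqref{eq:modes} and Minkowski's inequality give
\begin{equation}\label{eq:alphaL2}
\|\alpha(\tau,\cdot)-T-\ii Q\|_{L^2(S^1)}\le Ce^{-2\pi\tau}+\CE(\tau)+\int_0^\infty e^{-2\pi|\tau-\tau'|}\bar\sigma(\tau')\,d\tau' .
\end{equation}
The right side tends to zero. In particular $\int|\lambda(w_t)|\,dt\to|T|$, whatever the value of $Q$.

Assume from now on that $T$ is clean. For large $\tau$, Proposition \ref{prop:iso} applies to the loop $w(\tau,\cdot)$ and yields
$$
\CE(\tau)\le C_T\Big(\int_{S^1}|\pi w_t|\,dt\Big)^2\le C_T\int_{S^1}\sigma\,dt=-C_T\,\CE'(\tau).
$$
Set $\delta_T=\min\{1,1/(2C_T)\}$. Then $\CE=O(e^{-2\delta_T\tau})$, and \eqref{eq:pi-by-E} gives the first half of \eqref{eq:decay}.

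It follows that $\sigma$ and all its derivatives are $O(e^{-2\delta_T\tau})$. Since $2\delta_T<2\pi$, so is the right side of \eqref{eq:alphaL2}. Interior estimates for \eqref{eq:alpha}, applied to $\alpha-T-\ii Q$, give the second half of \eqref{eq:decay}.

\subsection{Identification of the limit}

Embed $M$ in a Euclidean space.

(1) Suppose $T\ne0$. Put $q=Q/T$ and shear the end by
\begin{equation}\label{eq:shear}
\theta=t+q\tau,\qquad u(\tau,\theta)=w(\tau,\theta-q\tau).
\end{equation}
Then
$$
u_\tau=\pi w_\tau-q\,\pi w_t+\big((\lambda(w_\tau)-Q)-q(\lambda(w_t)-T)\big)X .
$$
By \eqref{eq:decay}, $u_\tau$ and all its derivatives are $O(e^{-\delta_T\tau})$. So $u(\tau,\cdot)$ converges at this rate, in every $C^k$, to a loop $u_\infty$.

Since $u_\theta-TX(u)\to0$, we have $u_\infty(\theta)=\gamma(T\theta)$ for a $|T|$-periodic orbit $\gamma$. Finally $T\theta=Q\tau+Tt$, which proves (1).

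(2) Suppose $T=Q=0$. Then $(F,w)$ is pseudoholomorphic, and its derivative is $O(e^{-\delta_0\tau})$. In the coordinate $z=e^{-2\pi(\tau+\ii t)}$ it extends continuously to $0$, and its derivative is $O(|z|^{\delta_0/2\pi-1})$. The extension is thus a $W^{1,p}$ solution for some $p>2$. It is smooth by elliptic regularity \cite[Appendix B.4]{MS}.

(3) Suppose $T=0$. By \eqref{eq:decay}, both $w_t$ and $w_\tau-QX$ are $O(e^{-\delta_0\tau})$. For fixed $\tau$ consider the path
$$
\tau'\mapsto\phi^{Q(\tau-\tau')}\big(w(\tau',0)\big),\qquad\tau'\ge\tau .
$$
Its speed is at most $Ce^{\chi|Q|(\tau'-\tau)-\delta_0\tau'}$. Since $\chi|Q|<\delta_0$, its length is at most $Ce^{-\delta_0\tau}$. If $x_\infty$ is its endpoint for $\tau=0$, its endpoint for general $\tau$ is $\phi^{Q\tau}x_\infty$. So (3) holds with $\gamma(b)=\phi^bx_\infty$. This completes the proof of Theorem \ref{thm:B}. \qed

\begin{rem}\label{rem:growth}
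In \cite{Oh} the $\lambda$-energy at a puncture is defined by \eqref{eq:Elambda} with $F$ in place of $f$. If it is finite, Lemma \ref{lem:L1} on discs of radius $1/3$ bounds $\int_{[\tau,\tau+1]\times S^1}|\nabla F|$ uniformly in $\tau$. Since $|w^*\lambda|\le|\nabla F|+|Q|$, condition \eqref{eq:growth} follows.

On the other hand, $w=\gamma(e^{2\pi\tau}\cos2\pi t)$ is a contact instanton with $E^\pi(w)=0$ and $|w^*\lambda|=2\pi e^{2\pi\tau}$. So finiteness of the lower limit in \eqref{eq:growth} would not suffice.
\end{rem}

\section{The linearization and its asymptotic operator}

Let $w$ be as in Theorem \ref{thm:C}. We derive a form of the linearization computed in \cite[Section 10]{Oh} that is suited to charged ends.

Define a real linear connection on $\xi$ by
$$
\nabla^L_V\eta=\nabla_V\eta+\lambda(V)\,\Theta(\eta,X).
$$
For a section $\eta$ of $\xi$ we have $\Theta(X,\eta)=\nabla_X\eta-[X,\eta]$, so $\nabla^L_X\eta=[X,\eta]$. Thus $\nabla^L$-parallel transport along a Reeb trajectory is the linearized Reeb flow.

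Write a variation of $w$ as $Y=\eta+\kappa X$ with $\eta\in\Gamma(w^*\xi)$. By \eqref{eq:Theta}, the covariant variation of $d^\pi w$ is
$$
\nabla\eta+\Theta(Y,dw)=\nabla^L\eta+\Theta(Y,d^\pi w).
$$
By Cartan's formula, the variation of $w^*\lambda$ is $d\kappa+d\lambda(\eta,d^\pi w)$. Since $\nabla J=0$, we obtain
\begin{equation}\label{eq:lin}
D\Upsilon(w)Y=\big(L\eta,\ -\Delta\kappa\,dA\big)+\mathcal KY,
\end{equation}
where
$$
L\eta=(\nabla^L\eta)^{0,1},\qquad
\mathcal KY=\Big(\Theta(Y,d^\pi w)^{0,1},\ d\big(d\lambda(\eta,d^\pi w)\circ j\big)\Big).
$$

Fix an end and use the coordinates $(\tau,\theta)$ of \eqref{eq:shear}. The shear is linear and preserves $\tau$, so it preserves the weighted Sobolev spaces. In these coordinates $j(\partial_\tau+q\partial_\theta)=\partial_\theta$, and therefore
\begin{equation}\label{eq:Lend}
2(L\eta)(\partial_\tau+q\partial_\theta)=\nabla^L_\tau\eta+(q+J)\nabla^L_\theta\eta .
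\end{equation}

For large $\tau$, identify $u^*\xi$ with $u_\infty^*\xi$ by $\nabla$-parallel transport along short geodesics. This identification is unitary. By Theorem \ref{thm:B}(1), the operator \eqref{eq:Lend} then differs from
\begin{equation}\label{eq:Pq}
P_q=\partial_\tau-(1-qJ)A,\qquad A=-J\nabla^L_\theta\ \text{ on }\Gamma(u_\infty^*\xi),
\end{equation}
by a zeroth order term that decays exponentially with all its derivatives.

The operator $A$ is the usual asymptotic operator of the loop $u_\infty$. It is self-adjoint with compact resolvent, because the linearized flow preserves $d\lambda$. Let $a_0>0$ be the least modulus of a nonzero eigenvalue of $A$. For $q\ne0$ the operator $(1-qJ)A$ is in general not self-adjoint, but it has at least the same spectral gap.

\begin{lem}\label{lem:roots}
Let $q\in\R$ and $\nu\in\C$. Suppose $(1-qJ)Av=\nu v$ for a nonzero section $v$ of $u_\infty^*\xi\otimes_\R\C$. Then $\nu=0$ or $|\operatorname{Re}\nu|\ge a_0$.
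\end{lem}

\begin{proof}
If $Av=0$, then $\nu=0$. Otherwise take the Hermitian $L^2$-product with $Av$:
$$
\|Av\|^2-q\langle JAv,Av\rangle=\nu\langle v,Av\rangle .
$$
Here $\langle JAv,Av\rangle$ is purely imaginary because $J$ is skew-adjoint, and $\langle v,Av\rangle$ is real. Taking real parts gives $\|Av\|^2=(\operatorname{Re}\nu)\langle v,Av\rangle$. The spectral theorem gives $|\langle v,Av\rangle|\le\|Av\|^2/a_0$, and the claim follows.
\end{proof}

\section{Fredholm property and index calculation}

We use two known results.

\begin{thm}[Lockhart--McOwen \cite{LM}]\label{thm:LM}
Let $\mathcal D$ be an elliptic operator of order $d$ on a surface with cylindrical ends. Suppose that on each end it differs from a $\tau$-invariant elliptic operator by lower order terms that decay with all their derivatives. Suppose also that none of these invariant operators has a nonzero complex solution $e^{\nu\tau}v(\theta)$ with $\operatorname{Re}\nu=-\delta$. Then $\mathcal D:W^{k,p}_\delta\to W^{k-d,p}_\delta$ is Fredholm.
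\end{thm}

\begin{thm}[{Schwarz \cite{Sch}; see \cite[Lecture 5]{W}}]\label{thm:RR}
Let $\mathcal D$ be a real linear Cauchy--Riemann operator on a Hermitian bundle $V$ of rank $n$ over $\dot\Sigma$. Suppose that in holomorphic cylindrical coordinates and in trivializations $\Phi$ it is asymptotic to $\partial_\tau-A_i$, where $\tau\to+\infty$ at positive ends and $\tau\to-\infty$ at negative ends. Suppose each $A_i=-J_0\partial_\theta-S_i$, with $S_i$ symmetric, is invertible. Then the index of $\mathcal D:W^{k,p}\to W^{k-1,p}$ is
$$
n(2-2g-s)+2c_1^\Phi(V)+\sum_{+}\mu_{CZ}(A_i)-\sum_-\mu_{CZ}(A_i),
$$
where $\mu_{CZ}(A_i)$ is the Conley--Zehnder index of the fundamental solution of $\dot\Psi=J_0S_i\Psi$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\delta_*$ be the minimum, over all ends, of the rates $\delta_{T_i}\le1$ and the gaps $a_0$. It does not depend on the charges. Let $0<\delta<\delta_*$.

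\emph{Step 1: $\mathcal K$ is compact.} By \eqref{eq:decay}, $\mathcal K$ maps $W^{k,p}_\delta$ boundedly into $W^{k,p}_{2\delta}\oplus W^{k-1,p}_{2\delta}$, which embeds compactly in $\mathcal Y_\delta$. It also maps $\beta_iX$ and $\tau\beta_iX$ into $\mathcal Y_\delta$, since $\delta<\delta_{T_i}$. By \eqref{eq:lin}, it remains to treat $L$ and $\Delta$ separately.

\emph{Step 2: the operator $L$.} On the $i$-th end use the sheared coordinates, with $q=Q_i/T_i$. For $0\le r\le1$ put $q_r(\tau)=(1-r\beta_i(\tau))q$, where we take $\beta_i$ to depend only on $\tau$. Define a complex structure $j_r$ on $\dot\Sigma$ by
$$
j_r(\partial_\tau+q_r\partial_\theta)=\partial_\theta\ \text{ on the ends},\qquad j_r=j\ \text{ elsewhere}.
$$
Let $L_r\eta=\frac12(\nabla^L\eta+J\nabla^L\eta\circ j_r)$, so that $L_0=L$. We identify the target bundles for different $r$ by evaluating on $\partial_\tau+q_r\partial_\theta$ over the ends. Then, on an end,
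$$
2L_r=\nabla^L_\tau+(q_r+J)\nabla^L_\theta .
$$
So $L_r:W^{k,p}_\delta\to W^{k-1,p}_\delta$ is a norm-continuous family of elliptic operators, and $2L_r$ is asymptotic to $P_{(1-r)q}$.

By Lemma \ref{lem:roots}, no operator $P_{(1-r)q}$ has a solution $e^{\nu\tau}v(\theta)\neq0$ with $\operatorname{Re}\nu=-\delta$. Theorem \ref{thm:LM} shows that every $L_r$ is Fredholm. Hence $\Index L=\Index L_1$.

Near each puncture, $\tau+\ii\theta$ is holomorphic for $j_1$, and $2L_1$ is asymptotic to $\partial_\tau-A$. Conjugating by the weight turns $L_1$ into a Cauchy--Riemann operator between unweighted spaces, asymptotic to $\partial_\tau-(A+\delta)$.

If $T_i>0$, this is a positive end with asymptotic operator $-J_0\partial_\theta-(S_i-\delta)$. If $T_i<0$, the substitution $(\tau,\theta)\mapsto(-\tau,-\theta)$ makes it a negative end with asymptotic operator $-J_0\partial_\theta-(S_i+\delta)$. These operators are invertible since $0<\delta<a_0$. Theorem \ref{thm:RR} gives
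$$
\Index L=n(2-2g-s)+2c_1^\Phi(w^*\xi)+\sum_{T_i>0}\mu_\delta(\gamma_i)-\sum_{T_i<0}\mu_{-\delta}(\gamma_i).
$$

\emph{Step 3: the Laplacian.} Return to the coordinates $(\tau,t)$. The exponents $\nu$ of $\Delta$ on the cylinder form the set $2\pi\mathbb Z$. Since $0<\delta<2\pi$, the operator $\Delta:W^{k,p}_\delta\to W^{k-2,p}_\delta$ is Fredholm. It is injective by the maximum principle.

By duality and elliptic regularity, the annihilator of its image consists of the harmonic functions in the space of weight $-\delta$. By Fourier expansion, these are exactly the harmonic functions of the form $b_i\tau+O(1)$ on the $i$-th end, that is, those with at most logarithmic poles at the punctures. Such a function exists if and only if $\sum b_i=0$, and it is unique up to a constant. So the cokernel has dimension $s$, and the index is $-s$.

Adding the $s$ functions $\beta_i$ to the domain raises the index to $0$. Adding the $s$ functions $\tau\beta_i$ as well raises it to $s$. Together with Steps 1 and 2, this proves the theorem.
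\end{proof}

\begin{rem}\label{rem:cylinder}
Let $\gamma$ be a nondegenerate orbit of period $T$ and multiplicity $m$, and let $w(\tau,t)=\gamma(Tt)$ on $\R\times S^1$. Here $\mathcal K=0$, and $D\Upsilon(w)$ is the direct sum of $\frac12(\partial_\tau-A)$ and $-\Delta$. Its only bounded null vectors are the constant multiples of $X$, so its index on a space of bounded sections is at most $1$. Theorem \ref{thm:C} gives $0$, whereas the formula of \cite[Theorem 1.11]{Oh} gives $2m+2$.
\end{rem}

\begin{rem}
On $\mathcal X_\delta$, the second component of $D\Upsilon(w)$ takes values in the two-forms of integral zero. Restricting the target accordingly raises the index by one. For $g=0$ and nondegenerate orbits, adding the $2s-6$ parameters of the domain then gives
$$
(n-2)(2-s)+2c_1^\Phi(w^*\xi)+\sum_{T_i>0}\mu_{CZ}(\gamma_i)-\sum_{T_i<0}\mu_{CZ}(\gamma_i)-1 .
$$
This is the usual virtual dimension of curves in the symplectization modulo translation \cite{Bo,W}. By Theorem \ref{thm:C}, the same number is obtained for every fixed choice of charges.
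\end{rem}

\end{document}
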